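\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\dd}{{\overline{d}}}
\newcommand{\M}{\mathrm{M}}
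\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Higgs}{\mathrm{Higgs}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Ch}{\mathrm{CC}}
\newcommand{\Sing}{\mathrm{SS}}

\begin{document}
\title[Multiplicities of hook components]{Multiplicities of hook components of the nilpotent cone and global Springer fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a topological formula, in every rank and genus at least two, for the multiplicities of the components of the nilpotent cone whose Higgs field has constant hook Jordan type. The multiplicity is the absolute value of the Euler characteristic of the space of flags of subsheaves compatible with a general point of the component. This covers all fixed point components of type $(n-1,1)$, which are wobbly for $n\geq 4$. The main step is the unipotence of the microlocal monodromy of sheaves with nilpotent singular support along these components. We also prove that the multiplicity of any component of generically hook type is independent of the curve.
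\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g\geq 2$, and let $\M_X(n,d)$ be the moduli space of Higgs bundles of rank $n$ and degree $d$ on $X$. The zero fibre of the Hitchin map, the nilpotent cone, is a reducible and non-reduced Lagrangian \cite{La1}. Its irreducible components were listed by Bozec \cite{Bo}, but most of their multiplicities are unknown. These integers describe how the Jacobians of spectral curves degenerate. They are also the coefficients of the characteristic cycle of a Hecke eigensheaf with irreducible eigenvalue \cite{BD,GR}.

Hausel and Hitchin \cite{HH} computed the multiplicity of each component containing a very stable $\CC^\times$-fixed point, that is, a fixed point to which no other nilpotent Higgs bundle flows down. It is the value at $1$ of the virtual equivariant multiplicity, a rational function read off from tangent weights. This settles the fixed point types $(n)$ and $(1,\dots,1)$. Components without very stable points are called wobbly, and their theorem does not apply to them. Pe\'on-Nieto \cite{PN} studied the types $(n_0,n_1)$. She showed in particular that for $n\geq 4$ every component of type $(n-1,1)$ is wobbly, although its virtual equivariant multiplicity is a polynomial.

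Several recent works concern wobbly components. Bai and Fang \cite{BF} proved that components with non-regular Higgs field are non-reduced. Minets and \v{Z}ivanovi\'c \cite{MZ} defined an equivariant refinement of the true multiplicity. Rayan \cite{Ra} obtained a closed formula for the constant Jordan type $(n-1,1)$, which completes rank three. He also gave a recursion for the other multiplicities in terms of local Euler obstructions, whose evaluation he leaves open. Fixed point type and Jordan type should not be confused: the components of fixed point type $(n-1,1)$ have the minimal nonzero Jordan type $(2,1^{n-2})$.

Here we treat all the hooks $(k,1^{n-k})$, from the minimal type to the regular one. For a nilpotent Higgs bundle $(E,\varphi)$, let $\Fl_{\dd}(E,\varphi)$ be the projective variety of flags of subsheaves
\[
0=E_0\subset E_1\subset\dots\subset E_n=E,\qquad \mathrm{rk}\,E_i=i,\qquad \varphi(E_i)\subset E_{i-1}K,
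\]
whose successive quotients have degrees $\dd=(d_1,\dots,d_n)$. We prove that if $(E,\varphi)$ is a general point of a component of constant hook type, then
\begin{equation}\label{eq:main}
\text{multiplicity of the component}=\Big|\sum_{\dd}\chi\big(\Fl_{\dd}(E,\varphi)\big)\Big|,
\end{equation}
where only finitely many terms are nonzero (Theorem \ref{thm:main}). Here $\chi$ is the ordinary topological Euler characteristic. No scheme structure, virtual class or Euler obstruction enters the right hand side. We also prove that the multiplicity is the same on all curves of genus $g$. For this it is enough that the Higgs field have hook type at the generic point of $X$ (Theorem \ref{thm:curve}).

Formula \eqref{eq:main} has a counterpart for quivers. There, Euler characteristics of varieties of stable flags define Lusztig's semicanonical basis \cite{Lu}, and their comparison with characteristic cycles was proposed in \cite[\S1.5]{GLS}; see also \cite{DX}. Our proof first writes the cycle of the nilpotent cone as a sum of characteristic cycles of Laumon's Eisenstein sheaves \cite{La2}. Each multiplicity is then a sum of dimensions of vanishing cycles. By a theorem of A'Campo \cite{AC}, the right hand side of \eqref{eq:main} is the corresponding sum of traces of monodromy. It remains to show that the monodromy is unipotent. This is immediate at a $\CC^\times$-fixed point, but the fixed points of a wobbly component all lie on other components. We show instead that a non-unipotent summand would have a torus fixed point in the \emph{smooth} locus of its own singular support, and that this is impossible.

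These results do not solve the whole multiplicity problem. Formula \eqref{eq:main} is not a closed numerical expression, and we evaluate it only in rank three. We make no claim about Jordan types with two or more blocks of size greater than one.

The paper is organised as follows. Section \ref{sec:prelim} fixes notation and collects the facts on vanishing cycles that we use. Section \ref{sec:eis} decomposes the nilpotent cone into Eisenstein cycles (Proposition \ref{prop:eis}). In Section \ref{sec:cone} we study the normal cone along a hook component and construct the smooth fixed point (Proposition \ref{prop:fixed}). Section \ref{sec:mult} proves unipotence and formula \eqref{eq:main}, applies it to type $(n-1,1)$ (Corollary \ref{cor:minimal}), and checks it against the values $90$ and $126$ found in \cite{Ra}. Section \ref{sec:curve} proves independence of the curve.

\section{Preliminaries and notation}\label{sec:prelim}

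\subsection{The nilpotent cone and its components}
We write $K$ for the canonical bundle and often omit the sign $\otimes$. Let $\Bun$ be the stack of vector bundles of rank $n$ and degree $d$, and let $\Higgs$ be its cotangent stack. Let
\[
h:\Higgs\longrightarrow\bigoplus_{i=1}^nH^0(K^i)
\]
be the Hitchin map, and let $\Nn=h^{-1}(0)$ be its scheme-theoretic zero fibre. The stack $\Higgs$ is a local complete intersection, $h$ is flat, and $\Nn$ is Lagrangian \cite{La1,BD,Gi}.

A \emph{chart} is a smooth morphism $S\to\Bun$ from an equidimensional variety. Base change to $S$ is indicated by a subscript. Thus $\Nn_S\subset\Higgs_S\subset T^*S$, where $\Higgs_S$ consists of the covectors vanishing along the fibres of the chart. Multiplicities are read on charts. For components meeting the stable locus they agree with those in $\M_X(n,d)$, since the stack is a $\CC^\times$-gerbe over the stable moduli space.

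The \emph{kernel type} $\alpha$ of a nilpotent Higgs bundle is the list of ranks and degrees of the subbundles $N_j=\Ker(\varphi^j)$. Let $\Lambda_\alpha$ be the stack of triples $(E,N_\bullet,\varphi)$ such that $N_\bullet$ is a flag of subbundles of type $\alpha$, $\varphi(N_j)\subset N_{j-1}K$, and the induced maps $N_{j+1}/N_j\to(N_j/N_{j-1})K$ are injective on each curve of the family. Let $\pp\subset\End(E)$ be the stabiliser of $N_\bullet$, with nilradical $\nn$.

\begin{lemma}\label{lm:strata}
The stack $\Lambda_\alpha$ is smooth of dimension $n^2(g-1)$ and is locally closed in $\Higgs$. Let $S$ be a chart and let $q:R\to S$ parametrise flags of subbundles of type $\alpha$. Then $R$ is smooth, $(\Lambda_\alpha)_S$ is open in
\[
\{(r,\xi)\in q^*T^*S\,:\,dq^*\xi=0\},
\]
and the equation $dq^*\xi=0$ is transversal along it.
\end{lemma}
\begin{proof}
Deformations of $(E,N_\bullet,\varphi)$ are governed by the complex $\mathrm{ad}(\varphi):\pp\to\nn K$. A nilpotent matrix has a dense orbit in the nilradical of its kernel flag. So the cokernel is torsion, and $\mathbb{H}^2=0$. The dimension is $\chi(\nn K)-\chi(\pp)=-\chi(\End(E))$. Moreover, $\Lambda_\alpha$ is a stratum of the simultaneous flattening stratification of the cokernels of the $\varphi^j$, so it is locally closed.

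The variety $R$ is a chart of the smooth stack of flagged bundles. By Serre duality, $dq^*\xi=0$ says that $\xi$ is a Higgs field in $H^0(\nn K)$. These are $\dim R$ equations. Along $(\Lambda_\alpha)_S$ they define a smooth scheme of codimension $\dim R$, so they are transversal.
\end{proof}

By \cite{Bo}, the non-empty $\Lambda_\alpha$ are irreducible and their closures are the irreducible components of $\Nn$. We write $\mult(\alpha)$ for the multiplicity of $\overline{\Lambda}_\alpha$.

\begin{definition}
A component is a \emph{hook component} if its general Higgs field has Jordan type $(k,1^m)$ at the generic point of $X$, where $k\geq2$ and $k+m=n$. It is a \emph{constant hook component} if its general Higgs field has this Jordan type at every point of $X$.
\end{definition}

\subsection{Global Springer fibres and Eisenstein sheaves}
Let $\dd=(d_1,\dots,d_n)$ have sum $d$. For a chart $S$, let $\pi_\dd:Z_\dd\to S$ parametrise flags of subsheaves $E_\bullet$ of $E$ with $\mathrm{rk}\,E_i=i$ and $\deg(E_i/E_{i-1})=d_i$. The map $\pi_\dd$ is projective, and $Z_\dd$ is smooth \cite{La2}. We have
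\begin{equation}\label{eq:parity}
\dim Z_\dd-\dim S=\sum_{i<j}(d_j-d_i+1-g)\equiv(n-1)d+\binom n2(g-1)\pmod 2.
\end{equation}
Set $\Eis_\dd=R\pi_{\dd*}\CC[\dim Z_\dd]$. The varieties $\Fl_\dd(E,\varphi)$ of the introduction are closed in the fibres of $\pi_\dd$. We call them \emph{global Springer fibres}.

Regard differentials $\omega_1,\dots,\omega_n\in H^0(K)$ as invariant one-forms on $\mathrm{Pic}(X)$. Let $\vartheta$ be the one-form on $Z_\dd$ obtained by pulling back $\omega_i$ along $\det(E_i/E_{i-1})$ and summing over $i$. For $\vartheta=0$ the following lemma is Laumon's.

\begin{lemma}\label{lm:conormal}
A covector $\xi$ on $S$ satisfies $d\pi_\dd^*\xi=\vartheta$ at $E_\bullet$ if and only if it is a Higgs field $\psi$ with $(\psi-\omega_i)E_i\subset E_{i-1}K$ for all $i$. This holds for points with values in any scheme.
\end{lemma}
\begin{proof}
The equation forces $\xi$ to vanish along the fibres of the chart, so $\xi$ is a Higgs field $\psi$. The cotangent space to the stack of chains $E_1\to\dots\to E_n$ is the first hypercohomology of
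\[
\bigoplus_i\Hom(E_{i+1},E_i)K\longrightarrow\bigoplus_i\End(E_i)K,\qquad(\beta_i)\mapsto(\beta_{i-1}-\beta_i|_{E_i}),
\]
where $\beta_0=\beta_n=0$. The covector $d\pi_\dd^*\psi-\vartheta$ is represented by $\psi-\omega_n$ on $E_n$ and by $\omega_{i+1}-\omega_i$ on $E_i$ for $i<n$. It vanishes exactly when this tuple is the image of global sections $(\beta_i)$. By descending induction, that means $\beta_{i-1}=(\psi-\omega_i)|_{E_i}$ for all $i$.
\end{proof}

In particular, the singular support of $\Eis_\dd$ lies in $\Nn_S$.

\subsection{Vanishing cycles}\label{sec:vc}
We write $\Sing$ for the singular support and $\Ch$ for the characteristic cycle, normalised to be effective on perverse sheaves. Let $W$ be a regular function on a smooth variety $T$. Let $\Phi_W$ be the vanishing cycle functor, shifted so as to preserve perversity, and let $\Theta$ be its monodromy. We use the following facts.

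\begin{enumerate}[label=(V\arabic*),leftmargin=*]
\item\label{V:proper} The functor $\Phi_W$ is exact for the perverse $t$-structure and commutes with proper direct image and smooth inverse image \cite{KS}.

\item\label{V:cc} Let $\Gamma\subset T^*T$ be the graph of $dW$, and identify its normal bundle with $T^*T$. Over $W^{-1}(0)$, the cycle $\Ch(\Phi_W\Hh)$ is obtained from $\Ch(\Hh)$ by replacing each component by its normal cone along its scheme-theoretic intersection with $\Gamma$ \cite[Theorem 2.10]{Ma}. The statement in \cite{Ma} is projectivised. This loses nothing when $\Phi_W\Hh$ has nowhere dense support, as it will here.

\item\label{V:acampo} At a point of $W^{-1}(0)$, the alternating trace of $\Theta$ on the stalk of $\Phi_W\CC_T$ is $1$ if the point is critical and $0$ otherwise \cite{AC}.

\item\label{V:index} Let $C\subset W^{-1}(0)$ be a projective union of connected components of the critical locus. The number of zeros near $C$ of a small perturbation of $dW$, counted with multiplicity, is $\chi(C,\Phi_W\CC_T[\dim T])$; see \cite{Pa} and \cite[Theorem 4.18]{Be}.

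\item\label{V:equiv} Suppose that $\CC^\times$ acts on $T$, that $\Hh$ is equivariant, and that $W$ has weight $\pm1$. Then the pullback of $\Phi_W\Hh$ by any orbit map $\CC^\times\to T$ is locally constant, with monodromy $\Theta$ or $\Theta^{-1}$. This follows by applying \ref{V:proper} to the action map.
\end{enumerate}

\section{The nilpotent cone as a sum of Eisenstein cycles}\label{sec:eis}

As a set, $\Nn$ is swept out by the covectors annihilating the maps $\pi_\dd$; see \cite{La2,Gi}. We need this with multiplicities. Let $m_\dd(\alpha)$ be the coefficient of $\overline{\Lambda}_\alpha$ in $\Ch(\Eis_\dd)$.

\begin{proposition}\label{prop:eis}
For every $\alpha$, the integers $m_\dd(\alpha)$ are non-negative, almost all of them vanish, and $\mult(\alpha)=\sum_\dd m_\dd(\alpha)$.
\end{proposition}
\begin{proof}
Let $(s,\xi)\in(\Lambda_\alpha)_S$ lie on no other component. Choose a function $f$ near $s$, with $f(s)=0$, such that the graph $\Gamma_f$ of $df$ meets $(\Lambda_\alpha)_S$ transversally at $(s,\xi)$. Choose a closed coordinate ball $D$ about $s$ over which this is the only point of $\Gamma_f\cap\Nn_S$.

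Since $|K|$ has no base points, we can choose $\omega_1,\dots,\omega_n$ so that the spectral curve $\prod_i(z-\omega_i)=0$ is nodal. Let $\Nn_t\subset T^*S$ be the Hitchin fibre over $\prod_i(z-t\omega_i)$. For small $t$ and small linear functions $\ell$, the graph $\Gamma_{f+\ell}$ misses $\Nn_t$ over $\partial D$. By flatness of $h$, their intersection number over $D$ is $\mult(\alpha)$.

Fix a small $t\neq0$. Line bundles on the nodal spectral curve form a smooth dense open subscheme $\Nn_t^\circ$ of $\Nn_t$. By Sard's theorem, for general $\ell$ the intersection consists of $\mult(\alpha)$ transversal points, all in $\Nn_t^\circ$.

For $(E,\psi)\in\Nn_t^\circ$, the cokernel of $\prod_{j>i}(\psi-t\omega_j)$ is the direct image of a line bundle on $n-i$ sheets of the spectral curve, so it is locally free. The image of this product therefore defines a subbundle $E_i^\circ\subset E$ of rank $i$. These subbundles satisfy $(\psi-t\omega_i)E_i^\circ\subset E_{i-1}^\circ K$. Any flag $E_\bullet$ with this property has $E_i\supset E_i^\circ$, hence $E_i=E_i^\circ$. The same holds in flat families.

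By Lemma \ref{lm:conormal}, the one-forms $\pi_\dd^*d(f+\ell)-t\vartheta$ thus have only simple zeros over $D$, and they have $\mult(\alpha)$ zeros in total as $\dd$ varies. Fix $\dd$ and let $(t,\ell)$ tend to $0$. No zero crosses $\partial D$, and $\pi_\dd$ is proper. By \ref{V:index} and \ref{V:proper}, the number of zeros on $Z_\dd$ is therefore the Euler characteristic of the stalk $(\Phi_f\Eis_\dd)_s$. By \ref{V:cc} and transversality, this is $m_\dd(\alpha)$.
\end{proof}

\section{Normal cones along hook components}\label{sec:cone}

\subsection{The transversal slice}\label{sec:slice}
In this subsection $E$ is a vector space, $e\in\End(E)$ is nilpotent of type $(k,1^m)$ with $k\geq 2$, and $\zz$ is its centraliser. Put
\[
I_j=\Im(e^{k-j})\ \ (j<k),\qquad M=I_1,\qquad V=\Ker(e)/M,\qquad L=E/\Ker(e^{k-1}).
\]
Thus $M$ and $L$ are lines and $\dim V=m$. A subspace $U\subset V$ defines a filtration $F_\bullet=F_\bullet(U)$ of $E$:
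\begin{equation}\label{eq:filtration}
F_0=0,\qquad F_1/M=U,\qquad F_j=F_1+I_j\ \ (1\leq j<k),\qquad F_k=E.
\end{equation}
We have $eF_j\subset F_{j-1}$, and the induced operator of degree $-1$ on $\gr\,E$ again has type $(k,1^m)$. Set
\[
\zz_U=\{w\in\zz\,:\,wF_j\subset F_{j-1}\text{ for all }j\}.
\]

\begin{definition}
A functional $\xi\in\zz^*$ is \emph{null} if $\xi(\zz_U)=0$ for some $U\subset V$.
\end{definition}

Choose a splitting $E=\langle v_1,\dots,v_k\rangle\oplus V$, with $ev_1=0$, $ev_j=v_{j-1}$ for $j>1$, and $eV=0$. Then
\[
\zz=\CC[e]/(e^k)\oplus\End(V)\oplus\Hom(V,M)\oplus\Hom(L,V).
\]
The trace pairing identifies $\zz^*$ with the space of matrices $\xi=(c,a,b,x)$ given by
\begin{equation}\label{eq:slice}
\xi v_1=\sum_{i=1}^kc_iv_i+b,\qquad\xi v_j=0\ \ (j>1),\qquad\xi w=a(w)v_k+xw\ \ (w\in V),
\end{equation}
where $c\in\CC^k$, $a\in V^*$, $b\in V$ and $x\in\End(V)$. So the matrices $e+\xi$ form a transversal slice to the orbit of $e$, of the kind used in \cite{MV}. In these coordinates, $\xi(\zz_U)=0$ means
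\begin{equation}\label{eq:null}
c_2=\dots=c_k=0,\qquad b\in U,\qquad xU\subset U,\qquad a(U)=0.
\end{equation}
Hence $\xi$ is null if and only if $c_2=\dots=c_k=0$ and $ax^jb=0$ for all $j\geq0$. The smallest possible $U$ is then the span of the vectors $x^jb$.

A change of splitting is given by an element of the unipotent radical of the centraliser group, with components $u\in\Hom(V,M)$ and $v\in\Hom(L,V)$. On a null functional it fixes $a$ and $b$ and changes $x$ by $\pm(va-bu)$. So for null $\xi$ the multivectors
\begin{equation}\label{eq:krylov}
\kappa_l(\xi)=b\wedge xb\wedge\dots\wedge x^{l-1}b\in\textstyle\bigwedge^lV\otimes M^{-l}
\end{equation}
do not depend on the splitting, and neither do the spans of $b,\dots,x^{l-1}b$.

\begin{lemma}\label{lm:slice}
Define polynomials $h_i(x)$ by $\sum_ih_i(x)z^{-i}=\det(1-x/z)^{-1}$. Then $e+\xi$ is nilpotent if and only if
\begin{equation}\label{eq:nilp}
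c_i=-h_i(x)\quad(1\leq i\leq k),\qquad ax^jb=-h_{k+1+j}(x)\quad(j\geq0).
\end{equation}
In particular, the normal cone of the nilpotent variety along the orbit of $e$ consists of null functionals.
\end{lemma}
\begin{proof}
Taking a Schur complement gives
\[
\det(z-e-\xi)=\det(z-x)\Big(z^k-\sum_ic_iz^{k-i}-a(z-x)^{-1}b\Big).
\]
Set this equal to $z^n$ and expand in $z^{-1}$ to get \eqref{eq:nilp}. The fibre of the normal cone at $e$ is the tangent cone of \eqref{eq:nilp} at $\xi=0$. The polynomial $h_i$ is homogeneous of degree $i$, and $j+2<k+1+j$. So the initial forms of the equations include $c_2,\dots,c_k$ and all the $ax^jb$.
\end{proof}

Initial forms of invariants along transversal slices were studied in general by Panyushev, Premet and Yakimova \cite{PPY}.

\subsection{Null covectors}\label{sec:chart}
Fix a constant hook component, and let $\Lambda\subset\Lambda_\alpha$ be the open substack where the Jordan type is constant. For $(E,\varphi)\in\Lambda$, the constructions above give vector bundles $M$, $V$, $L\cong MK^{k-1}$ and $\zz$ on $X$. The map $\mathrm{ad}(\varphi):\pp\to\nn K$ is onto, with kernel $\zz$. So the tangent space to $\Lambda$ is $H^1(\zz)$, and its cotangent space is $H^0(\zz^*K)$.

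We now choose a chart. Fix $\mu_0\leq\deg M-m(2g-2)$, as negative as we wish. Let $\mu_{\min}$ denote the least slope of a quotient bundle. Choose $N$ so that every bundle $F$ with $\mu_{\min}(F)\geq\mu_0$ has $F(N)$ globally generated and $H^1(F(N))=0$. Bundles $E$ with $\mu_{\min}(E)\geq\mu_0$, equipped with a basis of $H^0(E(N))$, form an open subset of a Quot scheme. This is locally closed in $\PP(\Aa)$ for a representation $\Aa$ of the group $\GL$ of changes of basis. Let $S\subset\Aa\setminus\{0\}$ be its preimage, and let $G=\GL\times\CC^\times$. Then $[S/G]$ is open in $\Bun$.

Let $Y\subset\Lambda_S$ be the open subset where $\mu_{\min}(V)\geq\mu_0$. It is a smooth, locally closed Lagrangian in $T^*S$. The group $G\times\CC^\times$ acts on $Y$, the last factor by scaling $\varphi$. We let it act on $T^*Y$ by the cotangent lift, which is symplectic. A covector on $Y$ is called \emph{null} if it is the pullback of some $\xi\in H^0(\zz^*K)$ that is null at every point of $X$. The last factor acts on null covectors by $(E,\varphi,\xi)\mapsto(E,t\varphi,\xi)$.

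\begin{lemma}\label{lm:cone}
Identify the normal bundle of $Y$ in $T^*S$ with $T^*Y$. Then the normal cone of $\Nn_S$ along $Y$ consists of null covectors.
\end{lemma}
\begin{proof}
Up to a scalar, a nonzero point of the normal cone is the leading term of an arc. That is, there are arcs $\gamma(\tau)$ in $\Nn_S$ and $\gamma'(\tau)$ in $Y$ which agree modulo $\tau^\nu$ and whose difference modulo $\tau^{\nu+1}$ represents the given normal vector.

This difference is tangent to $\Higgs_S$, so it gives a class in the middle term of
\[
0\to H^1(\zz)\to\mathbb{H}^1\big(\End(E)\xrightarrow{\mathrm{ad}(\varphi)}\End(E)K\big)\to H^0(\zz^*K)\to0.
\]
Let $\xi$ be its image on the right. The symplectic form is given by Serre duality \cite{BR}, so the corresponding covector on $Y$ is the pullback of $\pm\xi$. Now evaluate the two arcs at a point $o\in X$. We get an arc of nilpotent matrices and an arc in the orbit of $e$, which agree modulo $\tau^\nu$. Hence $\xi(o)$ lies in the normal cone of Lemma \ref{lm:slice}, and so it is null.
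\end{proof}

\subsection{A smooth fixed point}
The next proposition is the geometric core of the paper. The flags in its proof are of the same kind as those in the Drinfeld--Laumon construction of Hecke eigensheaves.

\begin{proposition}\label{prop:fixed}
Let $\Sigma\subset T^*Y$ be a non-empty closed Lagrangian subvariety, invariant under $G\times\CC^\times$ and consisting of null covectors. Then some smooth point of $\Sigma$ is fixed by a cocharacter of $G\times\CC^\times$ of the form $\lambda(t)=(\lambda_G(t),t^{-1})$.
\end{proposition}
\begin{proof}
\emph{Step 1: a canonical subbundle.} Consider a point of $\Sigma$ over $(E,\varphi,\xi)$. Let $l$ be the largest integer for which
\[
\kappa_l(\xi)\in H^0\big(\textstyle\bigwedge^lV\otimes M^{-l}K^{l(l+1)/2}\big)
\]
is nonzero. The vectors $b,xb,\dots,x^{l-1}b$ generate a subsheaf of $V$, filtered with quotients $MK^{-1},\dots,MK^{-l}$. Let $U$ be its saturation. Then $\xi(\zz_U)=0$ generically on $X$, hence everywhere. By the choice of $\mu_0$,
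\begin{equation}\label{eq:slope}
\mu_{\min}(U\oplus V/U)\geq\mu_0.
\end{equation}

Take the open subset of $\Sigma$ on which $l$ is maximal. Inside it, let $\Sigma^\circ$ be the open subset on which $\kappa_l$ has the least number of zeros. It is non-empty and invariant. The zero scheme of $\kappa_l$ in $X\times\Sigma^\circ$ is finite of constant length over the reduced base $\Sigma^\circ$, so it is a relative Cartier divisor. Dividing $\kappa_l$ by its equation shows that the $U$ form a subbundle over $X\times\Sigma^\circ$. By \eqref{eq:filtration} we obtain a family of filtrations $F_\bullet$ of $E$ by subbundles.

By \eqref{eq:slope}, the spaces $H^0(F_j(N))$ have constant dimensions. They define a $G$-equivariant morphism
\[
\sigma:\Sigma^\circ\longrightarrow G/P
\]
to a partial flag variety. Let $\Sigma^+$ be the fibre over the base point.

\emph{Step 2: degeneration.} Split $F_\bullet$ locally on $X$, and let $\delta(t)$ act by $t^{-j}$ on the $j$-th piece. Conjugating the transition functions by $\delta(t)$ gives the Rees family $E_t$, $t\in\CC$, with $E_0=\gr\,E$. Put
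\[
\varphi_t=t^{-1}\delta(t)\varphi\,\delta(t)^{-1},\qquad\xi_t=\delta(t)\xi\,\delta(t)^{-1},
\]
where $\xi$ is represented locally by the matrix \eqref{eq:slice}. The field $\varphi_t$ is regular at $t=0$ because $\varphi$ lowers the filtration, and it has constant type $(k,1^m)$ for all $t$. By \eqref{eq:null} the matrix $\xi$ preserves the filtration, so $\xi_t$ is also regular at $t=0$. Its classes in the vector bundle $\mathrm{Coker}(\mathrm{ad}\,\varphi_t)$ glue for $t\neq0$, and therefore for all $t$.

For $t\neq0$ the triple $(E_t,\varphi_t,\xi_t)$ is isomorphic to $(E,t^{-1}\varphi,\xi)$. At $t=0$ the bundle $V$ becomes $U\oplus V/U$, while $b$ and $x|_U$ are unchanged.

Let $\lambda_G$ be the cocharacter defining $P$ that corresponds to $\delta$. Choose its component in the scalar factor of $G$ to cancel the weight of $\delta$ on the tautological line of $\PP(\Aa)$ at $\gr\,E$. This weight depends only on the ranks and degrees of the $F_j$. With its induced basis of sections, the family above then extends the action of $\lambda$ on $\Sigma^+$ to a morphism
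\begin{equation}\label{eq:contraction}
\CC\times\Sigma^+\longrightarrow\Sigma^+.
\end{equation}
Indeed, the limit lies in $T^*Y$ by \eqref{eq:slope}, and it lies in $\Sigma$ because $\Sigma$ is closed. It lies in $\Sigma^+$ because its canonical subbundle is again $U$.

\emph{Step 3: smoothness.} By \eqref{eq:contraction}, the $\lambda$-fixed locus $\Sigma^\lambda$ of $\Sigma^+$ is non-empty. Let $\eta$ be a smooth point of $\Sigma^\lambda$. Decompose the tangent space of $T^*Y$ at $\eta$ as $T_-\oplus T_0\oplus T_+$, according to the sign of the $\lambda$-weights. The symplectic form is nondegenerate on $T_0$ and pairs $T_-$ with $T_+$. As $\Sigma^\lambda$ is isotropic,
\[
\dim_\eta\Sigma^\lambda+\dim T_+\leq\dim Y.
\]
Let $Q$ be the germ at $\eta$ of the attracting set of $\Sigma^\lambda$ in $T^*Y$. It is smooth, with tangent space $T_\eta\Sigma^\lambda\oplus T_+$. By \eqref{eq:contraction} it contains the germ of $\Sigma^+$.

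Let $\uu$ be the nilradical of the parabolic opposite to $P$. As $\sigma$ is equivariant, the action map $\exp(\uu)\times\Sigma^+\to\Sigma$ is an open embedding. Thus $\Sigma^+$ has pure dimension $\dim Y-\dim\uu$, and the infinitesimal action embeds $\uu$ in $T_-$.

The moment map $T^*Y\to\uu^*$ vanishes on null covectors, since these come from $[Y/G]$. Its differential at $\eta$ is the pairing with $\uu\subset T_-$, so it is surjective on $T_+$. Its zero set in $Q$ is therefore a smooth germ of dimension at most $\dim Y-\dim\uu$. This germ contains the germ of $\Sigma^+$, so the two coincide. Hence $\Sigma^+$ is smooth at $\eta$, and so is $\Sigma$.
\end{proof}

\section{Multiplicities of constant hook components}\label{sec:mult}

\begin{theorem}\label{thm:main}
Let $\overline{\Lambda}_\alpha$ be a constant hook component of $\Nn$. Let $(E,\varphi)\in\Lambda_\alpha$ have constant Jordan type and lie on no other component. Put
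\[
\epsilon=(n-1)d+\binom n2(g-1)+\chi(\End(E)/\pp).
\]
Then $m_\dd(\alpha)=(-1)^\epsilon\chi(\Fl_\dd(E,\varphi))$ for every $\dd$. In particular, these Euler characteristics all have the same sign, almost all of them vanish, and
\[
\mult(\alpha)=(-1)^\epsilon\sum_\dd\chi\big(\Fl_\dd(E,\varphi)\big).
\]
\end{theorem}

Before the proof, we record the consequence for the components of \cite{PN}.

\begin{corollary}\label{cor:minimal}
Let $n\geq3$. Formula \eqref{eq:main} holds for every component of the nilpotent cone of $\M_X(n,d)$ whose fixed points have type $(n-1,1)$ or $(1,n-1)$.
\end{corollary}
\begin{proof}
By \cite[\S3]{PN}, a general point of a component of type $(n-1,1)$ is stable, and its Higgs field is a composite $E\twoheadrightarrow L\hookrightarrow N_1K\subset EK$, where $L=E/N_1$ is a line bundle embedded as a subbundle. Its Jordan type is therefore $(2,1^{n-2})$ everywhere. The same holds in type $(1,n-1)$ by duality.
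\end{proof}

We need a lemma on circle actions. Torus actions were used to control characteristic cycles by Evens and Mirkovi\'c \cite{EM}. A real local index formula at split Higgs chains also appears in \cite[\S4]{Ra}.

\begin{lemma}\label{lm:circle}
Let $\CC^\times$ act on a smooth variety. Let $\Pp$ be a perverse sheaf on it such that $R\Gamma(O,\Pp)=0$ for every orbit $O$ of the unit circle. Then no smooth point of $\Sing(\Pp)$ is fixed by $\CC^\times$.
\end{lemma}
\begin{proof}
Suppose $(y,\eta)$ is such a point. Choose holomorphic coordinates $z$ centred at $y$ in which the circle acts by unitary matrices. The real function $f=\mathrm{Re}\,\eta(z)+c|z|^2$ is then invariant.

The tangent space to $\Sing(\Pp)$ at $(y,\eta)$ has the form $\{(z,w):z\in A,\ w|_A=\beta(z)\}$, for a subspace $A$ and a symmetric form $\beta$ on $A$. For $c\gg0$ it meets $\{(z,2c\bar z)\}$ only in $0$, so the graph of $df$ is transversal to $\Sing(\Pp)$ at $(y,\eta)$. By the local index formula \cite[\S9.5]{KS}, the Euler characteristic of $(R\Gamma_{\{f\geq0\}}\Pp)_y$ is, up to sign, the multiplicity of $\Ch(\Pp)$ there. This is nonzero.

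On the other hand, the direct image of $\Pp$ to the space of circle orbits vanishes, by proper base change. So $\Pp$ has no cohomology on any invariant open set. This applies to small balls about $y$ and to their intersections with $\{f<0\}$. Hence $(R\Gamma_{\{f\geq0\}}\Pp)_y=0$, a contradiction.
\end{proof}

Keep the chart $S\subset\Aa$ of \S\ref{sec:chart}, and let $q:R\to S$ be as in Lemma \ref{lm:strata}. We express microlocalisation along $Y$ through vanishing cycles; compare \cite{KS,Sc}. Define
\[
W:S\times R\times\Aa^*\longrightarrow\CC,\qquad W(s,r,\theta)=\langle\theta,s-q(r)\rangle.
\]
This function is $G$-invariant and has weight one for the scaling of $\theta$. Its derivatives along $R\times\Aa^*$ vanish on
\[
\mathfrak{K}=\{(s,r,\theta)\,:\,s=q(r),\ \theta\circ dq_r=0\}\subset W^{-1}(0).
\]
Let $\widetilde Y\subset\mathfrak{K}$ be the open subset where $(r,\theta|_{T_sS})\in Y$. The projection $\rho:\widetilde Y\to Y$ is an equivariant affine bundle, and $\dim\widetilde Y=\dim\Aa$. Let $T$ be the complement of $\mathfrak{K}\setminus\widetilde Y$ in $S\times R\times\Aa^*$. For a complex $\Ff$ on $S$, put
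\[
\Pp(\Ff)=\Phi_W\big(\Ff\boxtimes\CC[\dim R+\dim\Aa]\big)\big|_T.
\]
It is supported on $\widetilde Y$, and we regard it as a complex on $\widetilde Y$. The functor $\Pp$ is exact for the perverse $t$-structure.

\begin{lemma}\label{lm:ss}
Let $\Ff$ be perverse with $\Sing(\Ff)\subset\Nn_S$. Then $\Sing(\Pp(\Ff))$ consists of pullbacks by $\rho$ of null covectors. Over the points of $Y$ lying on no other component of $\Nn_S$, the complex $\Pp(\Ff)[-\dim\Aa]$ is a local system, whose rank is the coefficient of $Y$ in $\Ch(\Ff)$.
\end{lemma}
\begin{proof}
Let $C\subset T^*T$ be the set of covectors vanishing along $R\times\Aa^*$, and let $p:C\to T^*S$ be the projection. The symplectic form restricts on $C$ to the pullback of that of $T^*S$. The characteristic cycle of $\Ff\boxtimes\CC[\dim R+\dim\Aa]$ is $p^{-1}\Ch(\Ff)$.

By Lemma \ref{lm:strata}, the graph $\Gamma$ of $dW$ meets $C$ transversally along $\widetilde Y$, and $p$ restricts there to $\rho$. So the normal cones in \ref{V:cc} can be computed inside $C$, along $\widetilde Y$. The differential $dp$ maps them into the normal cone of $\Nn_S$ along $Y$.

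A normal vector $w$, viewed as a covector on $\Gamma\cong T$, restricts on $\widetilde Y$ to the pullback by $\rho$ of the covector defined by $dp(w)$. The singular support of a complex on the submanifold $\widetilde Y$ is obtained by restricting covectors in this way. The first claim now follows from Lemma \ref{lm:cone}.

Near a point lying on no other component, $\Ch(\Ff)$ is a multiple of $[Y]$. The smooth Lagrangian $p^{-1}(Y)$ meets $\Gamma$ in the smooth scheme $\widetilde Y$. Its normal cone is thus the conormal bundle of $\widetilde Y$ in $T$, with multiplicity one. This gives the second claim.
\end{proof}

\begin{proposition}\label{prop:unipotent}
Let $\Ff$ be a $G$-equivariant perverse sheaf on $S$ with $\Sing(\Ff)\subset\Nn_S$. Then the monodromy $\Theta$ of $\Pp(\Ff)$ is unipotent.
\end{proposition}
\begin{proof}
Suppose that the generalised eigensheaf $\Pp_\zeta$ is nonzero for some $\zeta\neq1$. It is a direct summand of $\Pp(\Ff)$, so its singular support is a union of components of $\Sing(\Pp(\Ff))$. In particular it is invariant under the connected group $G\times\CC^\times$.

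By Lemma \ref{lm:ss}, $\Sing(\Pp_\zeta)$ lies in the coisotropic subvariety $\rho^*T^*Y$. Being Lagrangian, it is a union of fibres of $\rho^*T^*Y\to T^*Y$. So it is the preimage of a subvariety $\Sigma$ as in Proposition \ref{prop:fixed}.

Let $(y,\eta)$ be a smooth point of $\Sigma$ fixed by $\lambda(t)=(\lambda_G(t),t^{-1})$. The torus acts by affine maps on $\rho^{-1}(y)$, so it has a fixed point there. We obtain a smooth $\lambda$-fixed point of $\Sing(\Pp_\zeta)$.

Now $W$ has $\lambda$-weight $-1$. By \ref{V:equiv}, the pullback of $\Pp_\zeta$ by any orbit map from the unit circle is locally constant, and its monodromy has the single eigenvalue $\zeta^{\pm1}\neq1$. So this pullback has no cohomology. The cohomology of $\Pp_\zeta$ on the orbit is a direct summand of it, and vanishes too. This contradicts Lemma \ref{lm:circle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
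Choose $\mu_0$ so that $(E,\varphi)$ is the image of a point $\tilde y=(s,r,\theta)\in\widetilde Y$. Apply Lemma \ref{lm:ss} to the perverse cohomology sheaves of $\Eis_\dd$. It shows that the stalk of $\Pp(\Eis_\dd)$ at $\tilde y$ has Euler characteristic
\[
(-1)^{\dim\Aa}\,m_\dd(\alpha).
\]
By Proposition \ref{prop:unipotent}, this equals the alternating trace of $\Theta$ on the same stalk.

We compute the trace on $Z_\dd\times R\times\Aa^*$, using \ref{V:proper}. It is the integral over $\pi_\dd^{-1}(s)$, with respect to the Euler characteristic, of the traces on stalks. By \ref{V:acampo}, it equals
\[
(-1)^{\dim Z_\dd+\dim R+\dim\Aa}\,\chi\big\{z\in\pi_\dd^{-1}(s)\,:\,(z,r,\theta)\text{ is critical for }W\circ\pi_\dd\big\}.
\]
The derivatives along $R\times\Aa^*$ vanish because $\tilde y\in\mathfrak{K}$. The derivative along $Z_\dd$ is $d\pi_\dd^*\varphi$. By Lemma \ref{lm:conormal}, the set above is $\Fl_\dd(E,\varphi)$. Therefore
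\[
m_\dd(\alpha)=(-1)^{\dim Z_\dd-\dim R}\chi\big(\Fl_\dd(E,\varphi)\big).
\]
Since $\dim R-\dim S=\chi(\End(E)/\pp)$, the sign is $(-1)^\epsilon$ by \eqref{eq:parity}. Proposition \ref{prop:eis} completes the proof.
\end{proof}

\begin{example}\label{ex:three}
Take $n=3$ and $k=2$, so that $M$, $V$ and $L=MK$ are line bundles. Put $L_u=M^{-1}VK$ and $L_v=V^{-1}LK$, so that $L_uL_v=K^3$. The extension classes of $\Ker(\varphi)$ and $E/M$ are functionals $u\in H^0(L_u)^*$ and $v\in H^0(L_v)^*$. Every compatible flag has $M\subset E_2$, and there are three kinds of flags.
\begin{enumerate}
\item Those with $E_1\subset M$ and $E_2\subset\Ker(\varphi)$. They correspond to arbitrary pairs of effective divisors. They contribute zero, since $\sum_j\chi(\Sym^jX)=(1-1)^{2g-2}=0$.
\item Those with $E_1\cap M=0$. They correspond to a pair of effective divisors $(D_1,D_2)$ together with a splitting of $u$ over $V(-D_1-D_2)$. The splittings form an affine space, which is non-empty exactly when $u$ vanishes on $H^0(L_u(-D_1-D_2))$.
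\item Those with $E_2\not\subset\Ker(\varphi)$. They have the same description in terms of $v$ and $L_v$.
\end{enumerate}
For $D=\sum e_oo$, let $w(D)=\prod_o\binom{e_o+2}{2}$ be the number of pairs $(D_1,D_2)$ with $D_1+D_2\leq D$. Let $|L_u|^\circ\subset|L_u|$ be the complement of $\{u=0\}$, and define $|L_v|^\circ$ likewise. A linear subspace of $|L_u|$ meets $|L_u|^\circ$ in a set of Euler characteristic $0$ or $1$, according to whether or not $u$ vanishes on it. Hence
\[
\sum_\dd\chi(\Fl_\dd)=-\int_{|L_u|^\circ}w\,d\chi-\int_{|L_v|^\circ}w\,d\chi.
\]

Let $g=2$. If both line bundles have degree $3$, each linear system is a pencil with $8$ simple branch points. Each integral is $27-8\cdot9=-45$, so the multiplicity is $90$.

If the degrees are $2$ and $4$, the first system is a point and contributes $9$. The second is a plane. Its discriminant curve has degree $10$ and Euler characteristic $-18$, and contains $16$ divisors of shape $2o+2o'$ and $18$ of shape $3o+o'$. The integral over the whole plane is
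\[
81\cdot21-54\cdot52+36\cdot16+30\cdot18=9,
\]
and the integral over a general line is $-81\cdot8+54\cdot10=-108$. The multiplicity is $9+(9+108)=126$, whereas the virtual multiplicity is $243/2$. Both $90$ and $126$ agree with the lengths computed by commutative algebra in \cite{Ra}.
\end{example}

\section{Independence of the curve}\label{sec:curve}

The existence of a component of given hook kernel type is a numerical condition, so such a type defines a component on every curve of genus $g$ or on none. In this section the Jordan type may drop at finitely many points of $X$.

\begin{theorem}\label{thm:curve}
The multiplicity of a hook component depends only on the genus and the kernel type $\alpha$.
\end{theorem}

The point is to exclude that, as the curve moves, another component specialises onto $\overline{\Lambda}_\alpha$. Other kinds of collision of nilpotent Higgs fields in families do occur in every rank $n\geq3$, as Kj{\ae}rsgaard showed \cite{Kj}.

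Let $\Mm$ be a connected \'etale chart of the moduli stack of curves. We now work with the relative stacks over $\Mm$, and with a smooth chart $S$ of the relative stack of bundles. The proof of Lemma \ref{lm:strata} shows that the relative stratum $\Lambda=(\Lambda_\alpha)_S$ is smooth over $\Mm$. It is locally closed in the relative nilpotent cone $\Nn_S\subset T^*(S/\Mm)$.

Let $\At(E)$ be the Atiyah algebra of $E$, an extension of the tangent sheaf of the curve by $\End(E)$. Covectors on the total stack of curves with a bundle are \emph{absolute Higgs fields}, that is, maps $\hat\psi:\At(E)\to K$. The underlying Higgs field is defined by $\hat\psi(w)=\tr(\psi w)$ for $w\in\End(E)$.

We use the following theorem of Nadler and Yun \cite{NY}; see also \cite[\S2]{Kj}. The absolute Higgs fields that kill the Atiyah algebra of some full flag form a closed conic Lagrangian $\Nn_S^u\subset T^*S$, which maps bijectively onto $\Nn_S$.

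Since $\At(E)/\At(E,N_\bullet)=\End(E)/\pp$, each point of $\Lambda$ has a unique lift killing the Atiyah algebra $\At(E,N_\bullet)$ of its kernel flag. These lifts embed $\Lambda$ in $\Nn_S^u$ as a smooth Lagrangian $\widehat\Lambda$.

\begin{lemma}\label{lm:lattice}
Let $\alpha$ be of hook type. Let $\gamma$ be a $\CC[[\tau]]$-point of $\Nn_S$ that lies in $\Lambda$ modulo $\varpi=\tau^\nu$, where $\nu\geq1$. Then $\gamma$ lifts to a $\CC[[\tau]]$-point of $\Nn_S^u$ that lies in $\widehat\Lambda$ modulo $\varpi$.
\end{lemma}
\begin{proof}
The arc gives a curve over $\CC[[\tau]]$ with a Higgs bundle $(E,\psi)$. On the generic fibre, choose a full flag that is lowered by $\psi$, and let $\hat\psi$ be the corresponding lift.

Let $\Oo$ be the completed local ring at the generic point of the special fibre. It is a discrete valuation ring with uniformiser $\tau$. Trivialise $K$ over $\Oo$ by a relative vector field $\partial$, so that $\partial\tau=0$. By a connection we mean a lift of $\partial$ to $\At(E)[\tau^{-1}]$.

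Modulo $\varpi$, the pair $(\psi,N_\bullet)$ is conjugate to $e$ with its kernel flag. By transversality of the slice, we can therefore write $E\otimes\Oo=\bigoplus_j\Oo v_j\oplus V$ so that $\psi=e+\xi$, with $\xi=(c,a,b,x)$ as in \eqref{eq:slice} and $\xi\equiv0$ modulo $\varpi$. Define lattices
\[
V'=\varpi^kV+\sum_{j\geq0}\Oo\,\varpi^{-j-1}x^jb,\qquad E'=\bigoplus_{j=1}^k\Oo\,\varpi^{j-1}v_j\oplus V'.
\]
Then $b\in\varpi V'$ and $xV'\subset\varpi V'$. The equations \eqref{eq:nilp} give $c_i\in\varpi^i\Oo$ and $a(V')\subset\varpi^k\Oo$. Hence
\begin{equation}\label{eq:lattice}
\psi E'\subset\varpi E'.
\end{equation}

By the theory of elementary divisors, $V$ has a basis $(w_i)$ such that $V'=\bigoplus_i\Oo\tau^{n_i}w_i$. Let $\nabla$ be the connection for which the $v_j$ and the $w_i$ are flat. It preserves both $E\otimes\Oo$ and $E'$. Next choose a basis of $E'$ adapted to the full flag, and let $\nabla'$ be the connection for which this basis is flat. Then $\hat\psi(\nabla')=0$ and $\nabla-\nabla'\in\End(E')$. By \eqref{eq:lattice},
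\[
\hat\psi(\nabla)=\tr\big(\psi(\nabla-\nabla')\big)\in\varpi\Oo.
\]

Thus $\hat\psi$ has no pole along the special fibre, so it extends over $\CC[[\tau]]$. Modulo $\varpi$ it kills $\pp$ and $\nabla$, which together generate $\At(E,N_\bullet)$ at the generic point of the special fibre. A map of vector bundles on a smooth curve over $\CC[\tau]/(\varpi)$ that vanishes generically is zero. So the lift lies in $\widehat\Lambda$ modulo $\varpi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Let $\Lambda_0$ be the fibre of $\Lambda$ over any point of $\Mm$. The normal cone $C$ of $\Nn_S^u$ along $\widehat\Lambda$ is a conic isotropic subset of $T^*\Lambda$ \cite[\S8.3]{KS}. So the Liouville form vanishes on every subvariety of $C$. Apply this to the components of $C|_{\Lambda_0}$ that dominate $\Lambda_0$. We find that at a general point $y\in\Lambda_0$, every covector of $C$ vanishes on $T_y\Lambda_0$.

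We claim that $\Nn_S=\Lambda$ as sets near such a point $y$. If not, there is an arc $\gamma$ in $\Nn_S$ through $y$ that is not contained in $\Lambda$. Let $\nu$ be its order of contact with $\Lambda$. Its leading term is a nonzero vector in the normal space of $\Lambda$ in $T^*(S/\Mm)$, which is $T_y^*\Lambda_0$.

By Lemma \ref{lm:lattice}, $\gamma$ lifts to an arc in $\Nn_S^u$ with the same order of contact with $\widehat\Lambda$. The leading term of the lift is a covector in $C$. Its restriction to $T_y\Lambda_0$ is the leading term of $\gamma$, which is nonzero. This contradiction proves the claim.

The scheme $\Nn_S$ is flat over $\Mm$, being a relative complete intersection with fibres of the expected dimension. Near $y$ its support is $\Lambda$, which is smooth over $\Mm$. So the multiplicity of the fibres of $\Nn_S$ along the fibres of $\Lambda$ is locally constant on $\Mm$. The theorem follows because the moduli stack of curves is connected.
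\end{proof}

\begin{remark}
In particular, the multiplicities in Corollary \ref{cor:minimal} depend only on $g$, $n$ and the invariant $\delta$ of \cite{PN}. The hook hypothesis enters both theorems through the equations \eqref{eq:nilp}, which express every invariant $ax^jb$ in terms of $x$ alone. We do not know a substitute for them for general Jordan types.
\end{remark}

\end{document}
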